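# Axisymmetric initial data in Regge calculus: convergence, sharp rates and positive mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial value equation of Regge calculus is analysed for axisymmetric vacuum data at a moment of time symmetry. Its solutions are proved to converge pointwise, at second order in the local lattice spacing up to a logarithm, for any wave amplitude and any number of black holes on the axis. For Misner data on the Čadež lattice the rate is exactly $1$ in the maximum norm and exactly $7/4$ in $L^2$. Refinement at the saddle point restores second order in $L^2$. Brill's positive mass theorem is shown to hold exactly at finite resolution.

## I. Lattice initial data

Every numerical spacetime begins with a solution of the constraints. At a moment of time symmetry these reduce to the vanishing of the scalar curvature. In Regge calculus [1] this becomes Wheeler's condition [2]: at each vertex, the deficit angles of the incident edges, weighted by length, sum to zero.

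Gentle solved this equation numerically for Brill waves and distorted black holes, and observed second order convergence [3]. For Misner's binary black hole, on a lattice built from Čadež coordinates, he measured a rate of $1.8$ [4]. He attributed the loss to the saddle point of the coordinates, and predicted that refinement there would give second order.

The rigorous literature addresses neighbouring questions. The lattice curvature of a given smooth metric converges in measure [5], and its finite element generalisations converge in negative norms [6]. The spectrum of the linearised three-dimensional theory converges [7]. Conformal variations of the Regge action and local rigidity are understood [8]. Convergence of discrete conformal factors has been proved on surfaces [9, 10]. We know of no published error estimate for solutions of Wheeler's equation. One cannot be read off from the residual, since individual Regge equations need not be pointwise consistent [11].

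Here we prove such an estimate, on unstructured and graded axisymmetric lattices (Theorem 1). The same analysis gives a lattice positive mass theorem (Theorem 2) and the exact convergence rates for the binary black hole (Theorem 3).

Our boundary conditions differ from those of [3], where one-sided differences and an outer Robin condition were used. We impose Wheeler's equation on the axis and throats as well, and fix the conformal factor on the outer boundary. Time evolution, the other new application in [4], is not treated.

## II. Wheeler's equation on an axisymmetric lattice

Consider a surface built from flat triangles, with edge lengths $l_{ij}$ and a radius $r_i\ge0$ at each vertex. Its boundary consists of the axis and an outer boundary $\Gamma$. The radius vanishes precisely at the axis vertices.

Let $\lambda_i$ be the piecewise affine hat functions and $\hat r=\sum r_i\lambda_i$. Let $j_e(v)$ be the sum of the inward normal derivatives $\partial_nv$ over the one or two triangles at the edge $e$. Put $J_e=j_e(\hat r)-1$ on axis edges and $J_e=j_e(\hat r)$ otherwise. Let $K_i$ be $2\pi$ (or $\pi$ on $\Gamma$) minus the sum of the triangle angles $\theta_i$ at $i$.

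The three-geometry of [3] joins $2\pi/\Delta\phi$ copies of this surface by prisms, with azimuthal edges $r_i\Delta\phi$ and plane lateral faces. The diagonals that divide the prisms into tetrahedra carry no deficit. Each prism lies between the graphs of $\pm\frac12\hat r\Delta\phi$ over its mid-section. To leading order its dihedral angles are therefore:

- $\theta_i$ at an azimuthal edge;
- $\frac\pi2+\frac12\Delta\phi\,\partial_n\hat r$ at a meridian edge off the axis;
- $\Delta\phi\,\partial_n\hat r$ at an axis edge.

As $\Delta\phi\to0$, an azimuthal edge has deficit $K_i$, and the copies of a meridian edge have total deficit $-2\pi J_e$.

The edge normals of a triangle, weighted by length, sum to zero. So the Regge action with its boundary term [12] tends to $2\pi S$, where

$$S=\sum_ir_iK_i+\sum_{e\subset{\rm axis}}l_e .\tag{1}$$

Wheeler's equation becomes $\mathcal R_i=0$ for $i\notin\Gamma$, with

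$$\mathcal R_i=r_iK_i-\tfrac12\sum_{e\ni i}l_eJ_e=r_iK_i+\int\nabla\hat r\cdot\nabla\lambda_i\,dA+\int_{\rm axis}\lambda_i\,ds.\tag{2}$$

Off the axis this is Eq. (30) of [3], written for an arbitrary triangulation.

We vary a reference lattice, marked by $\circ$, through the vertex scaling of Roček and Williams and of Luo [13]:

$$l_{ij}=y_iy_j\,l^\circ_{ij},\qquad r_i=y_i^2\,r_i^\circ .\tag{3}$$

Put $x_i=y_i^2=e^{\tau_i}$. In a triangle $T=ijk$ the cosine rule gives $\partial\theta_j/\partial\tau_i=-\int_T\nabla\lambda_i\cdot\nabla\lambda_j\,dA$. This is symmetric, and equals $\frac12\cot\theta_k$ for $i\ne j$. Hence $\partial S/\partial\tau_i=\mathcal R_i$.

The symmetry also gives

$$\sum_mr_m\frac{\partial^2\theta_m}{\partial\tau_i\partial\tau_j}=\sum_mr_m\frac{\partial}{\partial\tau_m}\frac{\cot\theta_k}{2}=\frac{l_{ij}\,\partial_n\hat r}{4\sin^2\theta_k}.$$

Let $m_{ij}$ be the midpoint of the edge $ij$ and $c_T$ the circumcentre, and extend $\hat r$ affinely from $T$. Then

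$$W_{ij}:=-\frac{\partial^2S}{\partial\tau_i\partial\tau_j}=\frac12\sum_{T\supset ij}\omega^T_{ij}+\frac14l_{ij}J_{ij},\qquad \omega_{ij}^T=\big[\hat r(m_{ij})+\hat r(c_T)\big]\cot\theta_k.\tag{4}$$

Since $S$ is homogeneous of degree one in $x$, its Hessian in these variables is

$$D_x^2S[v,v]=\sum_{ij}W_{ij}\Big(\frac{v_i}{x_i}-\frac{v_j}{x_j}\Big)^2.\tag{5}$$

This is the axisymmetric counterpart of Glickenstein's second variation formula [8]. Its sign is governed by the forms $Q_T(v)=\frac14\sum\omega^T_{ij}(v_i-v_j)^2$.

**Lemma 1.** *$Q_T$ is positive definite modulo constants, for every nonzero choice of nonnegative radii, if and only if $\cot\theta_i\cot\theta_j<2$ for all three pairs of angles.*

*Proof.* By linearity it suffices to take $\hat r=\lambda_k$. With $P=\cot\theta_i\cot\theta_j$ we have $\lambda_k(c_T)=(1-P)/2$, so

$$2\omega_{ij}=(1-P)\cot\theta_k,\qquad2\omega_{jk}=(2-P)\cot\theta_i,\qquad2\omega_{ki}=(2-P)\cot\theta_j.$$

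The diagonal entry $\omega_{jk}+\omega_{ki}$ has the sign of $2-P$. The determinant is the sum of the pairwise products of the weights. Using $\cot\theta_k(\cot\theta_i+\cot\theta_j)=1-P$, it equals $(2-P)/4$. ∎

The condition admits all non-obtuse triangles, and isosceles ones with apex angle up to $109.4^\circ$.

## III. Convergence to the continuum

### A. The error estimate

Let $(M,g)$ be a smooth, compact, connected, scalar-flat three-manifold with boundary, with $g=\gamma+r^2d\phi^2$. Its meridian surface $(\Sigma,\gamma)$ is bounded by the axis and by a nonempty outer boundary $\Gamma$, which we assume convex. Black hole throats lie in the interior of $M$.

The axis is geodesic, $|\nabla r|=1$ there, and $r$ is comparable to the distance from the axis. Moreover $|\nabla^2r|\le Cr$, because the components of $\nabla^2r/r$ are curvatures of $g$. With $K$ the Gauss curvature of $\gamma$, scalar flatness reads $\Delta_\gamma r=Kr$. Thus

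$$\int(rKv+\nabla r\cdot\nabla v)\,dA+\int_{\rm axis}v\,ds=0\qquad\text{whenever }v|_\Gamma=0.\tag{6}$$

Mark finitely many axis points, at least one and none on $\Gamma$, and let $d$ be the distance to the nearest. The local spacing is

$$H(p)=\frac{h}{d(p)+\delta},\qquad\sqrt h\le\delta\le1.$$

The choice $\delta=1$ gives quasi-uniform lattices, and $\delta=\sqrt h$ gives Čadež lattices.

Write $r_T$ for the largest reference radius of $T$, and $[v]_T=\max|v_i-v_j|$ over its edges. For a fixed constant $A$ we assume the following.

- **(L1)** Geodesic triangles with vertices $p_i$ triangulate the region bounded by the axis and by a geodesic polygon inscribed in $\Gamma$. Their angles are at least $1/A$. A triangle containing $p$ has diameter between $H(p)/A$ and $AH(p)$.
- **(L2)** $r_i^\circ=r(p_i)$, and $|l_{ij}^\circ/\operatorname{dist}(p_i,p_j)-1|\le AH^2$.
- **(L3)** $Q_T(v)\ge r_T[v]_T^2/A$ on the reference lattice.

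Condition (L3) is automatic when $r_T/H$ is large, since $Q_T(v)=r_T\int_T|\nabla v|^2dA+O(H)[v]^2_T$. It therefore concerns only a few rows of triangles along the axis, where Lemma 1 provides a test.

In applications $g=\psi^4\bar g$, and one solves for $\psi_i$ in $l_{ij}=\psi_i\psi_j\bar l_{ij}$, $r_i=\psi_i^2\bar r_i$. The reference lattice is the one with $\psi_i=\psi(p_i)$. Then $y_i=\psi_i/\psi(p_i)$, and $y-1$ is the relative error.

**Theorem 1.** *There are $\eta,h_0,C>0$, depending only on $(M,g)$, the marked points and $A$, with the following property. For $h<h_0$, Wheeler's equations with $y=1$ on $\Gamma$ have exactly one solution with $|\log(y_i/y_j)|\le\eta$ on every edge. It satisfies $[y]_T\le CH^2$ and*

$$|y_i-1|\le C\,H(p_i)^2\,\log\Big(2+\frac{(d(p_i)+\delta)^2}{h}\Big).\tag{7}$$

*If $\delta=1$, then also $\|y-1\|_{L^2(M)}\le Ch^2$.*

*For the rule $l_{ij}=\frac14(\psi_i+\psi_j)^2\bar l_{ij}$ used in [3], there is a solution obeying the same bounds, with constants depending also on $\psi$.*

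The proof occupies the rest of this section. It combines local energy estimates with duality, in the manner of Schatz and Wahlbin [14]. The additional difficulties are the nonlinearity, the grading and the axis.

### B. The residual

We identify each geodesic triangle with its flat model through Karcher's barycentric coordinates. These are affine on edges. They distort the metric by $O(H^2)$ and the connection by $O(H)$ [15].

Let $I$ denote nodal interpolation, and let $V$ be the piecewise affine functions that vanish at the vertices of $\Gamma$, extended by zero. Write

$$d\mu=r\,dA,\qquad\langle F\rangle_U^2=\frac1{\mu(U)}\int_U|F|^2d\mu,\qquad\|v\|_T=\max_T(|v|+|\nabla v|).$$

By (L1), $r_T\ge cH$ and $\mu(T)\asymp r_TH^2$. Since $\nabla Ir=\nabla r+O(H)$, we have $J_e^\circ=O(H)$ on every edge not in $\Gamma$.

**Lemma 2.** *For $v\in V$,*

$$\Big|\sum_i\mathcal R_i^\circ v_i\Big|\le C\sum_T\Big(r_TH^3\sum_{e\subset T}|j_e(v)|+H^4\|v\|_T\Big)\le C\sum_Tr_TH^3\|v\|_T.\tag{8}$$

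*Proof.* First suppose the $l^\circ_{ij}$ are the geodesic lengths. Gauss's refinement of Legendre's theorem [16] states that the angle of a geodesic triangle at $i$ exceeds that of its flat model by $\int_TK\lambda_i\,dA+O(H^4)$. Hence

$$\sum r_iK_iv_i=\int rKv\,dA+O\Big(\sum H^4\|v\|_T\Big).$$

The axis terms in (2) and (6) agree. Up to an error of the same size, the gradient terms differ by $\int\nabla(Ir-r)\cdot\nabla v\,dA$. Integrate this by parts on each triangle. On edges $|Ir-r|\le Cr_TH^2$, because $|\nabla^2r|\le Cr$. Inside, $|Ir-r|\le CH^2$ and $|\Delta_\gamma v|\le CH|\nabla v|$. Together with (6), this gives (8).

Now move the lengths linearly to their values in (L2), so that $\dot l_e=O(H^3)$. The gradient term changes by $O(\sum H^4\|v\|_T)$. For an affine $F$ on a flat triangle, the cosine rule gives $\sum_mF_m\dot\theta_m=\sum_e\dot l_e\,\partial_nF$. Take $F=I(rv)$. For an endpoint $i$ of $e$,

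$$\nabla F=r_i\nabla v+v_i\nabla\hat r+O(H|\nabla v|).$$

The other two terms of (2) therefore change at the rate

$$-\sum_e\dot l_e\big[r_ij_e(v)+v_iJ_e+O(H|\nabla v|)\big].$$

Either $J_e=O(H)$ or $v_i=0$, so this too obeys (8). ∎

We also need weighted interpolation estimates of the type introduced in [17]. For axisymmetric $\Phi\in H^2(M)$, put

$$D_T=r_T\langle\nabla^2\Phi\rangle_T+\langle\nabla\Phi\rangle_T+\langle\Phi\rangle_T,\qquad E_T=H\langle\nabla^2\Phi\rangle_T+\langle\nabla\Phi\rangle_T+\langle\Phi\rangle_T.$$

Then $E_T\le CD_T$. If $e$ is shared by $T$ and $T'$, we have

$$r_T\langle\nabla(\Phi-I\Phi)\rangle_T\le CHD_T,\qquad\|I\Phi\|_T\le CE_T,\qquad r_T|j_e(I\Phi)|\le CH(D_T+D_{T'}).\tag{9}$$

To see this, scale $T$ to unit size, so that $r\ge c\,r_T\operatorname{dist}(\cdot,\partial T)$. Subtract from $\Phi$ its affine Taylor polynomial averaged over a central disc.

Sobolev's integral formula bounds the remainder at a point $p$ by the integral of the second derivatives over the convex hull of $p$ and the disc. There $\operatorname{dist}(\cdot,\partial T)\ge c\operatorname{dist}(\cdot,p)$. The reciprocal of this distance is integrable, so Cauchy–Schwarz bounds the remainder by the weighted norm.

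The gradient of the remainder is bounded in unweighted $L^2$ by the improved Poincaré inequality $\int|F-\bar F|^2\le C\int\operatorname{dist}(\cdot,\partial T)^2|\nabla F|^2$ [18]. The jump is bounded by the ordinary Poincaré inequality on a small disc about the midpoint of $e$, where $r\asymp r_T$.

### C. Existence and uniqueness

Define

$$a(v,w)=\int\nabla v\cdot\nabla w\,d\mu,\qquad b(v,w)=\tfrac12\sum W^\circ_{ij}(v_i-v_j)(w_i-w_j).$$

On $V$ the edges of $\Gamma$ contribute nothing to $b$. Share each remaining term $l_eJ_e=O(H^2)$ among the adjacent triangles. Then $b=\sum b_T$, and (L3) gives

$$b_T(v,v)\asymp r_T[v]_T^2,\qquad|a(v,w)-b(v,w)|\le C\sum_TH[v]_T[w]_T.\tag{10}$$

Consider the set on which $|\log(y_i/y_j)|\le\eta$ for all edges. It is convex in the variables $x$. On it, the contribution of $T$ to $W_{ij}$, divided by the value of $x$ at any vertex of $T$, differs from its reference value by $O(\eta r_T)$. By (5) and (10), $S$ is strictly convex there for small $\eta$, once the values on $\Gamma$ are fixed. This proves uniqueness.

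As a function of $y$, the contribution of each triangle to $S$ is homogeneous of degree two. Its second order Taylor polynomial at $y=1$ is therefore a quadratic form. The remainder $N_T$ is homogeneous, and vanishes to third order along the constants. With $u=y-1$ and $|u|\le\eta/4$, this gives

$$S(y)=\sum_i\mathcal R_i^\circ y_i^2+4b(u,u)+\sum_TN_T(y),\tag{11}$$

$$|N_T|\le Cr_T[u]_T^3,\qquad|N_T'(y)v|\le Cr_T\big([u]_T^2[v]_T+[u]_T^3\max_T|v|\big).\tag{12}$$

Let $\|v\|_a^2=a(v,v)$. Since $r\le Cd$, we have $\int H^2d\mu\le Ch^2$. By (8) and the Poincaré inequality on $M$, it follows that $|\sum\mathcal R_i^\circ v_i|\le Ch\|v\|_a$. Sobolev's $L^6$ inequality and $\mu(T)\ge ch^3$ give $\max|v|\le Ch^{-1/2}\|v\|_a$.

For fixed $C_1$ and small $h$, we therefore have on the ball $\|u\|_a\le C_1h$

$$S(1+u)-S(1)\ge c\|u\|_a^2-Ch\|u\|_a,$$

with $c$ and $C$ independent of $C_1$. For large $C_1$ the right side is positive on the boundary of the ball, so $S$ has an interior minimum. This is the solution. It satisfies

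$$8b(u,v)=-2\sum_i\mathcal R_i^\circ y_iv_i-\sum_TN_T'(y)v\qquad(v\in V),\tag{13}$$

together with $\max|u|\le Ch^{1/2}$ and $r_T[u]_T^2\le Ch^2$. The last bound implies $r_T[u]_T\le CH$, so (12) yields

$$|N_T'(y)v|\le CH^2[u]_T\|v\|_T.\tag{14}$$

### D. The pointwise error

**Duality.** For axisymmetric $f$, solve $-\Delta_g\Phi=f$ with $\Phi|_{\partial M}=0$. Then

$$\int uf\,d\mu=a(u,\Phi-I\Phi)+(a-b)(u,I\Phi)+b(u,I\Phi).$$

Apply (9), (10), (13) and (14). In (13) write $y_iv_i=v_i+u_iv_i$, and use the first bound of (8) for $v$ and the second for $I(uv)$. The result is

$$\Big|\int uf\,d\mu\Big|\le C\sum_TH^2\big([u]_T+H^2\big)D_T+C\sum_Tr_TH^3\big(\max_T|u|+\beta_T\big)E_T.\tag{15}$$

Here $\beta_T=1$ if $T$ has an edge in $\Gamma$, and $\beta_T=0$ otherwise.

**An intermediate scale.** Take a small $\alpha>0$, to be fixed later, and put

$$h'=h/\alpha^2,\qquad\delta'=\max(\delta,4\sqrt{h'}),\qquad L=\frac{h'}{d+\delta'}.$$

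Then $|\nabla L|\le1/16$ and $\alpha^2L\le H\le4\alpha L$. Until $\alpha$ is fixed, constants are independent of it, provided $h$ is small enough in terms of $\alpha$.

Fix $p\in\Sigma$, and write $L_p=L(p)$, $t=\operatorname{dist}(p,\cdot)$ and $\varrho=d(p)+\delta'$. Then

$$\int\frac{L^2L_p\,dA}{(t+L_p)^3}\le CL_p^2,\qquad\int\frac{L^2\,dA}{(t+L_p)^2}\le CL_p^2\log\Big(2+\frac\varrho{L_p}\Big).\tag{16}$$

For $t\le\varrho/2$ use $L\le2L_p$. For larger $t$, sum over dyadic annuli, using $\int_{B(p,t)}L^2dA\le Ch'^2\log(2+t/\delta')$, $h'=\varrho L_p$ and $L_p\le\delta'$.

We aim to bound

$$X=\sup_p\ \langle\nabla u\rangle_{B(p,L_p)}/L_p.$$

Let $B=B(p,4L_p)$, so that $\mu(B)\asymp L_p^2(L_p+r(p))$. Put $w=u$ if $B$ meets $\Gamma$. Otherwise let $w$ be $u$ minus its $\mu$-mean over $B$.

**Local energy.** Let $\zeta$ be a cutoff equal to one on $B(p,2L_p)$ and supported in $B(p,3L_p)$, with $|\nabla\zeta|\le1/L_p$. Test (13) with $v=I(\zeta^2w)\in V$. Put

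$$Y_T=[u]_T\max_T\zeta,\qquad Z_T=(H/L_p)\max_T|w|.$$

By (10), $b_T(u,v)\ge r_T(cY_T^2-CY_TZ_T)$. By (8) and (12), the contribution of $T$ to the right side of (13) is at most $Cr_T(H^2+h^{1/2}Y_T)(Y_T+Z_T)$. Summing and absorbing the terms in $Y_T$ gives

$$\langle\nabla u\rangle_{B(p,L_p)}\le C\big(L_p+\langle w\rangle_B/L_p\big).\tag{17}$$

**The dual solution.** Let $f$ be supported in $B$, with $\langle f\rangle_B=1/\mu(B)$. Set $k=1$ if $\int f\,d\mu=0$ or if $B$ meets $\Gamma$, and $k=0$ otherwise.

The Dirichlet Green function of $M$ satisfies $|\nabla_1^m\nabla_2^nG|\le C\operatorname{dist}_M^{-1-m-n}$ [19]. Two points at meridian distance $t$ and azimuthal separation $|\phi|\le\pi$ have $\operatorname{dist}_M\ge c(t+r|\phi|)$. Consequently

$$\int\operatorname{dist}_M^{-n}d\phi\le \frac{Ct^{1-n}}{t+r}\qquad(n\ge2).$$

When $k=1$ we may subtract from $G$ its value with the source at $p$, or at a point of $B\cap\Gamma$. This gains a factor $L_p/t$.

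Call a triangle *near* if it lies in $B'=B(p,10L_p)$, and *far* otherwise. On far triangles we obtain

$$D_T\le Ct^{-2}(L_p/t)^k,\qquad r_TE_T\le Ct^{-1}(L_p/t)^k.\tag{18}$$

On $B'$, elliptic regularity gives $\langle\nabla^2\Phi\rangle_{B'}\le C/\mu(B)$. The kernel $\mu(B)/(t(t+r))$, centred at any point of $B'$, has $L^{4/3}$ mean at most $CL_p$ over $B'$ with respect to $\mu$. By Young's inequality, the $L^4$ mean of $|\nabla\Phi|+|\Phi|$ over $B'$ is at most $CL_p/\mu(B)$.

**The first sum in (15).** We have $H^2[u]_T\asymp\mu(T)(H/r_T)\langle\nabla u\rangle_T$. The ratio $H/r_T$ is not small at the axis. It is bounded, however, and its $\mu$-mean over $B'$ is at most $C\alpha$. Its $L^4$ mean is thus at most $C\alpha^{1/4}$. By Hölder's inequality the near triangles contribute at most $C(\alpha^{1/4}X+1)L_p^2$.

On any ball of radius $L$, the same observation gives $\langle H/r_T\rangle\le C\alpha^{1/2}L/(L+r)$, with $L$ and $r$ evaluated at the centre. So the sum of $H^2([u]_T+H^2)$ over such a ball is at most $C(\alpha^{1/2}X+1)L^4$. Cover the far region by such balls with bounded overlap, and use (16) and (18). The whole first sum is then at most

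$$C(\alpha^{1/4}X+1)\,L_p^2\,\big[\log(2+\varrho/L_p)\big]^{1-k}.\tag{19}$$

**The second sum, for $k=1$.** The near triangles contribute at most $CL_p\sum\mu(T)E_T\le CL_p^2$. By (16), (18) and Cauchy–Schwarz, the far terms containing $|u|$ contribute at most

$$Ch^{1/2}L_p\int\frac{L\,dA}{(t+L_p)^2}\le Ch^{1/2}\log(1/h)\,L_p^2.$$

Since $H\le Ch$ on $\Gamma$, the far terms containing $\beta_T$ contribute at most $Ch^2\int_\Gamma L_p(t+L_p)^{-2}ds\le Ch^2$. Each of these bounds is $O(L_p^2)$.

**The gradient bound.** Choose $f=w1_B/(\mu(B)\langle w\rangle_B)$, unless $w$ vanishes on $B$. Then $k=1$ and $\int uf\,d\mu=\langle w\rangle_B$. Thus $\langle w\rangle_B\le C(\alpha^{1/4}X+1)L_p^2$, and (17) gives

$$X\le C(\alpha^{1/4}X+1).$$

Now fix $\alpha$ small. We obtain $X\le C$ and $L\asymp H$, hence $|\nabla u|\le CH$ and $[u]_T\le CH^2$.

Every $p$ is joined to $\Gamma$ by a path of bounded length on which $H\le CH(p)$. Such a path moves straight away from the nearest marked point and then avoids the others. Integrating along it gives $|u|\le CH$. The terms containing $|u|$ in (15) are therefore now dominated by the first sum.

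**The value at $p$.** Choose $f=1_B/\mu(B)$, and use the bounds for $k=0$. The first sum obeys (19), which is of the size claimed in (7). The terms containing $\beta_T$ are at most

$$CH(p)^2+Ch^2\int_\Gamma(t+L_p)^{-1}ds.$$

The integral is bounded when $p$ is away from $\Gamma$. It is $O(\log(1/h))$ when $p$ is near $\Gamma$, where $d(p)\asymp1$. Finally, $u(p)$ differs from the mean of $u$ over $B$ by $O(H(p)^2)$. This proves (7).

**The $L^2$ error.** For $\delta=1$, take $f=u$ in (15):

$$\int u^2d\mu\le Ch^2\Big(\sum_T\frac{\mu(T)}{r_T}D_T+\frac1h\sum_T\beta_T\,\mu(T)E_T\Big).$$

The first sum is at most $C\|\Phi\|_{H^2}$, because $1/r\in L^{4/3}(\mu)$ and $H^2\subset W^{1,4}$. The second term has the same bound by the trace inequality. Since $\|\Phi\|_{H^2}\le C\|u\|_{L^2}$, the estimate follows.

**The arithmetic mean.** This rule multiplies $\psi_i\psi_j\bar l_{ij}$ by $\kappa_{ij}=\cosh^2\big(\frac12\log(\psi_i/\psi_j)\big)$. Choose $C_0$, depending on $\psi$ and $A$, such that $|\log(\psi(p_i)/\psi(p_j))|\le C_0H$.

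Prescribe any factors with $1\le\kappa_{ij}\le1+C_0^2H^2$, and absorb them into $l^\circ_{ij}$. Conditions (L1)–(L3) persist with a larger $A$. The resulting solution depends continuously on the factors, and has $|\log(\psi_i/\psi_j)|\le C_0H+CH^2$. For small $h$ it therefore returns factors in the same range. Brouwer's theorem supplies a fixed point, which completes the proof of Theorem 1. ∎

## IV. The standard test problems

### A. Brill waves

Brill's metric [20] is $\psi^4\{e^{2q}(d\rho^2+dz^2)+\rho^2d\phi^2\}$. Theorem 1 applies at every amplitude for which the smooth solution exists, provided the outer boundary is convex. An error bound cannot decide the sign of the mass when the mass is smaller than the error. The convexity of the action does decide it.

Triangulate a polygon in the flat half-plane $\rho\ge0$, bounded by an axis segment and by $\Gamma$. Assume that the angles are at least $1/A$ and that (L3) holds with $r=\rho$. Set

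$$l_{ij}=\psi_i\psi_j\,e^{(q_i+q_j)/2}|p_i-p_j|,\qquad r_i=\psi_i^2\rho_i,$$

with $q_i=0$ on the axis and on $\Gamma$, and $\psi_i=1$ on $\Gamma$.

On a solution, $2\pi S$ reduces to the lattice total mean curvature of the outer boundary. The lattice Brown–York mass is therefore

$$m=\tfrac14(S_{\rm flat}-S),$$

where $S_{\rm flat}$ is the action at $q=0$, $\psi=1$.

**Theorem 2.** *There is $\eta>0$, depending only on $A$, with the following property. Suppose $\psi$ solves Wheeler's equations, and that $q$ and $\log\psi$ change by at most $\eta$ along each edge. Then $m\ge0$, with equality if and only if every $q_i$ vanishes.*

Neither the amplitude nor the number of vertices is restricted. This is a lattice counterpart of Brill's theorem, in the quasi-local form of Shi and Tam [21].

*Proof.* Fix $q$ and regard $S$ as a function of $x=\psi^2$. On the flat lattice $J_e=0$ off $\Gamma$. The weights (4) depend only on the radii, the shapes of the triangles and the lengths of the axis edges, and $q$ vanishes on the axis.

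Consider the convex set on which $|\log(x_i/x_j)|\le2\eta$ along every edge and $x=1$ on $\Gamma$. There, each triangle's contribution to the weights, divided by a local value of $x$, is within $O(\eta r_T)$ of its flat value. By (5) and (L3), $S$ is strictly convex on this set. The solution is a critical point, and hence is the unique minimum.

The set also contains $x^*_i=e^{-q_i}$. At $x^*$ all meridian edges have their flat lengths. So $K_i=0$ at interior vertices, while the terms of (1) on the axis and on $\Gamma$ have their flat values. Hence $S\le S(x^*)=S_{\rm flat}$.

Equality forces $\psi^2=x^*$. By (2), $\rho_ie^{-q_i}$ then solves the finite element Laplace equation with the same boundary values as $\rho_i$. The two must coincide, so $q=0$. Conversely, if $q=0$ then $\psi=1$ by uniqueness, and $m=0$. ∎

For smooth data and $\delta=1$, Theorem 1 supplies such a solution, and $m$ converges at second order. Indeed (11) gives $S(y)-S(1)=O(h^2)$. Now repeat the proof of Lemma 2 with $v=1$, and let $k_\Gamma$ be the geodesic curvature of $\Gamma$. The exterior angles of the inscribed polygon are $\int k_\Gamma\lambda_i\,ds+O(h^3)$, and its $O(1/h)$ edges each add an error $O(h^3)$. Using $rK=\Delta_\gamma r$, with $\nu$ the outward normal,

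$$S(1)=\int_\Gamma(rk_\Gamma+\partial_\nu r)\,ds+O(h^2).$$

The integral is the total mean curvature of $\partial M$ divided by $2\pi$. The same holds for $S_{\rm flat}$, so $m$ differs from the continuum Brown–York mass by $O(h^2)$.

### B. Distorted black holes

For the distorted black holes of [3], let $M$ consist of both sheets, joined at the throat and cut off at a large radius. On a lattice symmetric under reflection in the throat, uniqueness makes the solution symmetric. For the arithmetic mean rule one restricts the fixed point argument to symmetric factors. Wheeler's equation at the throat is then the isometry condition, and Theorem 1 applies. The same construction handles any number of throats on the axis.

### C. Binary black holes

Misner's data [22] have a flat base metric and throats centred at $z=\pm\coth\mu$, where $\mu$ now denotes Misner's parameter. The conformal factor is

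$$\psi=1+\sum_{n\ge1}\frac1{\sinh n\mu}\sum_\pm\big[\rho^2+(z\pm\coth n\mu)^2\big]^{-1/2}.$$

Near the origin,

$$\psi=\psi(0)+\psi_2\,(2z^2-\rho^2)+O(d^4),\qquad\psi_2=\sum_n\frac{\tanh^3n\mu}{\sinh n\mu}>0.\tag{20}$$

The Čadež coordinate [23] is a holomorphic function $\chi$ of $\zeta=z+i\rho$. It maps the part of the first quadrant outside the throat conformally onto a half-strip. Its only critical point is the saddle at the origin, where $\chi=\chi_0-\chi_2\zeta^2+O(\zeta^4)$ with $\chi_2>0$.

By the *Čadež lattice* we mean the pullback of a rectangular grid with steps $h(1+O(h))$ in both directions. The steps are adjusted so that the throat, the saddle and a distant outer boundary lie on grid lines. Each cell is cut by either diagonal, and the base lengths are flat distances. The lattice is reflected in the equator and in the throats.

**Theorem 3.** *On the Čadež lattice, with either rule for the edge lengths, the solution of Theorem 1 satisfies*

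$$\max_i|\psi_i-\psi(p_i)|\asymp h,\qquad\|y-1\|_{L^s(M)}\asymp h^{1+3/(2s)}\quad(3/2<s<\infty).$$

*In particular the $L^2$ rate is exactly $7/4$. At any fixed distance from the saddle the error is $O(h^2\log(1/h))$.*

*Proof.* We first verify (L1)–(L3), with the saddle marked on each sheet. Since $|\chi'|\asymp d$, the cells have size $H$ with $\delta=\sqrt h$. The length $\psi(p_i)\psi(p_j)|p_i-p_j|$ is geodesic up to a factor $1+O(H^2)$, which is (L2).

Cells many steps from the saddle are nearly square. The others converge, after scaling by $\sqrt{\chi_2/h}$, to cells of the model lattice $\zeta=\sqrt{m+in}$, with integers $m$ and $n\ge0$. It remains to check that the model triangles are nondegenerate and have positive $Q_T$.

Consider a model cell not touching the origin. At most one of its vertices has $|\zeta|=1$, and the others have $|\zeta|\ge2^{1/4}$. Their arguments differ by at most $22.5^\circ$. Hence $|\zeta+\zeta'|^2>4.6$ for any two vertices.

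For a triangle $\zeta_0\zeta_1\zeta_2$ in this cell, the angle at $\zeta_0$ differs from its value in the $\zeta^2$-plane by $\arg[(\zeta_0+\zeta_1)/(\zeta_0+\zeta_2)]$. The sine of this difference is at most $|\zeta_1^2-\zeta_2^2|/4.6$. The right angle therefore changes by less than $18^\circ$, and the other two angles by less than $13^\circ$. Every product of two cotangents is then below $\cot32^\circ\cot40^\circ<1.91$, and Lemma 1 applies.

The two cells at the origin have vertices $(0,1,\sqrt{1+i},\sqrt i)$ and $(0,\sqrt i,\sqrt{-1+i},i)$.

- A diagonal through the origin gives triangles with angles $22.5^\circ$, $55.3^\circ$, $102.2^\circ$. The largest product of cotangents is $1.67$.
- The other diagonal gives one acute triangle and one isosceles triangle with apex $110.5^\circ$. For the latter we evaluate (4) directly. Its weights $\omega$ are $(-0.244,\,0.759,\,1.269)$ in the first cell and $(-0.590,\,2.342,\,2.554)$ in the second. In each case the negative weight is less than half of each positive one in magnitude, so $Q_T$ is positive definite.

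Theorem 1 therefore applies. The upper bounds follow from (7), using the volume element $d\mu\le Cd\,dA$.

For the lower bounds, apply the expansion (11) about the flat base lattice. At the saddle, labelled $0$, this lattice has $\mathcal R_0=0$ and $J_e=0$. By (20) and Theorem 1, $\psi_j-\psi_0=O(h)$ for the neighbouring vertices $j$. Wheeler's equation at the saddle thus gives

$$\sum_j\omega_{0j}(\psi_j-\psi_0)=O(h^{5/2}),\tag{21}$$

where $\omega_{0j}=O(h^{1/2})$ is summed over the triangles at the edge. The arithmetic mean rule changes these lengths by factors $1+O(h^2)$, which does not affect (21).

For the exact values $\psi(p_j)$, (20) shows that the left side of (21) is

$$2\psi_2(h/\chi_2)^{3/2}(\sigma+o(1)).$$

Here $\sigma=\sum\omega_{0j}(2z_j^2-\rho_j^2)$ is summed over the two model cells. Evaluating (4) gives the following contributions.

| Cell | Diagonal | Neighbours $\zeta_j$ | Weights $\omega_{0j}$ | Contribution to $\sigma$ |
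|---|---|---|---|---|
| first | avoids $0$ | $1,\ \sqrt i$ | $0.0858,\ 0.2322$ | $0.288$ |
| first | through $0$ | $1,\ \sqrt{1+i},\ \sqrt i$ | $0.2404,\ -0.1974,\ 0.3203$ | $0.205$ |
| second | avoids $0$ | $\sqrt i,\ i$ | $0.3536,\ 0.4142$ | $-0.237$ |
| second | through $0$ | $\sqrt i,\ \sqrt{-1+i},\ i$ | $0.6602,\ -0.4765,\ 0.6933$ | $0.015$ |

In all four combinations $|\sigma|>0.03$. Comparing with (21), the error is at least $ch$ at the saddle or at one of its neighbours. A triangle there has $\mu(T)\asymp h^{3/2}$, which gives the lower bound in $L^s$. ∎

The norm behind the measured rate $1.8$ is not specified in [4], and the grids and boundary conditions need not coincide with ours. We can therefore say only that the measurement is close to the $L^2$ exponent $7/4$.

The effect of refinement follows from Theorem 1. Refine near the saddle, respecting (L1)–(L3), until the largest cell has size comparable to $h/\delta$. The maximum error is then $O\big((h/\delta)^2\log(2+\delta^2/h)\big)$. For $\delta=1$ the lattice still has $O(h^{-2})$ vertices, and the errors are $O(h^2)$ in $L^2$ and $O(h^2\log(1/h))$ everywhere. In this sense the prediction of [4] is correct.

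## V. Prospects for lattice initial data

The axisymmetric test problems of Regge calculus now have an error theory that includes the axis, the throats and the coordinate saddle. The absence of coordinates does not protect the lattice from the saddle: the cells there are large, and the maximum error is first order. The variational structure, on the other hand, preserves the sign of the Brill wave mass exactly.

Several questions remain. We have not shown that the logarithm in (7) is necessary. Robin conditions and lattices extending to spatial infinity require further estimates. The most important extension is to data with extrinsic curvature and to their evolution, where the convexity used here has no evident replacement.
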